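# Decay Laws for an Exciton Coupled to Vibrations in a Dimer and in a Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay of an exciton coupled to classical vibrations and absorbed at a sink is determined without assuming that the vibrations are fast or slow. The parameters are the coupling $p$, the vibrational frequency $r$ and the sink rate $g$.

On a chain of $N$ sites every solution is proved to decay exponentially. The bound on the lifetime is independent of $r$ and has the optimal order at strong coupling.

A relaxed polaron at strong coupling obeys a single reduced law, uniformly in $r$ and $g$. The discrete self trapping (DST) and adiabatic laws are its two limits. The crossover between them occurs when $r$ is comparable to the inverse lifetime.

If the vibration of a dimer is excited, the DST law fails at every fixed frequency as $p\to\infty$. The bare exciton then decays linearly in time, with mean lifetime $(3r/2g)\,p\ln p$ instead of the DST value $2p^2/3g$.

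## 1. Introduction

This paper asks how long an exciton survives when its way to a sink is obstructed by the vibrational distortion it creates. We answer the question by proof within the mixed quantum-classical model.

The simplest description of such self trapping is the DST equation [1], in which the vibrations follow the exciton instantaneously. Barvík, Esser and Schanz [2] added a sink and studied dimers and trimers. Schanz, Barvík and Esser [3] then restored the oscillator dynamics in the dimer. By a formal separation of time scales they found one decay law for fast vibrations and another for vibrations slower than the decay. Between these limits they obtained no closed decay equation and relied on numerical solutions.

The closest rigorous work we know is that of Eckmann and Wayne [4]. They treat the DST chain with weak damping at one end, start very close to a breather at the other end, and determine the drift along the family of breathers. Their model has no vibrational variables. Related results exist for damped chains of rotators [5].

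We go beyond [3] and [4] in three respects. Section 3 bounds the lifetime for all parameters and initial conditions. Section 4 proves a polaron decay law for every frequency, sink rate and chain length. Section 5 finds two new laws for a dimer with excited vibrations. The model is specified in section 2.

The estimates use the idea of hypocoercivity [6] and a relative energy of energy-Casimir type [7]. Section 5 also uses the familiar Airy amplitude for a parabolic approach of two levels [8].

## 2. Description of the Model

### 2.1 Equations of Motion

Consider $N\ge2$ molecules with transfer element $-V$ and a sink of rate $\Gamma$ at site $N$. Each carries an oscillator $q_n$ of frequency $\omega$, which shifts the site energy by $\gamma q_n$. As in [3] we set
$$\tau=2Vt,\qquad p=\frac{\gamma^2}{2V\omega^2},\qquad r=\frac{\omega}{2V},\qquad g=\frac{\Gamma}{4V}.$$
With $u_n=-\gamma q_n/2V$ and $c_0=c_{N+1}=0$, the equations are
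$$i\dot c_n=-(u_n+ig\delta_{nN})c_n-\tfrac12(c_{n-1}+c_{n+1}),\qquad \ddot u_n+r^2u_n=pr^2|c_n|^2. \tag{1}$$
For $N=2$ this is the model of [3]. We write $H$ for the real symmetric matrix obtained by dropping the sink from the first equation.

The total occupation $R=\sum|c_n|^2$ satisfies $\dot R=-2g|c_N|^2$, and we take $R(0)=1$. The mean lifetime and the vibrational amplitude are given by
$$T=\int_0^\infty R\,d\tau,\qquad A^2=\sum_n\left(u_n^2+\dot u_n^2/r^2\right).$$
Solutions exist for all $\tau\geq0$, since $|c_n|\le1$.

### 2.2 Initial Conditions and Earlier Approximations

The initial states in [3] have $c_1=1$ and all oscillators except the first at rest at the origin. The *relaxed polaron* has $(u_1,\dot u_1)=(p,0)$. The *bare exciton* has $(0,0)$, and the *polarons* $(\pm)$ have $(p,\mp pr)$.

The two dimer laws derived there are
$$\dot R=-\frac{gR}{2(p^2R^2+g^2)}\quad\text{(DST)},\qquad R=\exp\left[-\frac{g\tau}{2(p^2+g^2)}\right]\quad\text{(adiabatic)}. \tag{2}$$

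## 3. Decay for Arbitrary Parameters

### 3.1 A Linear Estimate

Let $z_1,\dots,z_K$, with $K\ge2$ and $z_0=z_{K+1}=0$, satisfy
$$i\dot z_n=-(a_n+ig\delta_{nK})z_n-\tfrac12(z_{n-1}+z_{n+1})+h_n \tag{3}$$
on a time interval, with real $|a_n(\tau)|\le L$. Let $\|\cdot\|$ be the $L^2$ norm over the interval, and let $B$ be the sum of the values of $|z|^2$ at its two ends. Put $w_K=1$ and $w_n=(L+g)^{-1}L^{n+1-K}$ for $n<K$, and define
$$\Theta^2=\|z_K\|^2+L^{-2}\max_n w_n^2\|h_n\|^2+\frac{B}{gL}.$$

**Lemma 1.** There are $L_0\geq1$ and $C$, depending only on $K$, such that for $L\ge L_0$
$$w_n\|z_n\|\le C\Theta,\qquad \left|\int\operatorname{Re}\bar z_{K-1}z_K\,d\tau\right|\le CL\Theta^2. \tag{4}$$

*Proof.* The quantity $J_n=\bar z_nz_{n+1}$ obeys
$$\dot J_n=[i(a_{n+1}-a_n)-g\delta_{n+1,K}]J_n+\tfrac i2\left(|z_n|^2-|z_{n+1}|^2+\bar z_nz_{n+2}-\bar z_{n-1}z_{n+1}\right)+i\bar h_nz_{n+1}-i\bar z_nh_{n+1}. \tag{5}$$
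Set $M_n=w_n\|z_n\|$, $M_0=0$ and $M=\max M_n$. Integrate the imaginary part of (5) and multiply by $2w_n^2$. Since $w_n\le w_{n+1}/L$ and $w_n^2\le w_{n-1}w_{n+1}$, the Cauchy-Schwarz inequality gives
$$M_n^2\le M_{n-1}M_{n+1}+4M_nM_{n+1}+\mu^2,\qquad \mu^2=2M^2/L^2+4M\Theta+\Theta^2.$$
Induction from $n=1$ yields $M_n\le C(M_{n+1}+\mu)$. As $M_K\le\Theta$, we get $M\le C(\Theta+\mu)$, and hence $M\le C\Theta$ for large $L$.

If $g\le L$, the second bound follows from $\|z_{K-1}\|\|z_K\|\le2LM^2$. If $g>L$, the real part of (5) for $n=K-1$ gives
$$g\left|\int\operatorname{Re}J_{K-1}\right|\le B+2L\|z_{K-1}\|\|z_K\|+\|z_{K-2}\|\|z_K\|+\|h_{K-1}\|\|z_K\|+\|z_{K-1}\|\|h_K\|.$$
Each term on the right is at most $CgL\Theta^2$. ∎

### 3.2 The Bound on the Lifetime

**Theorem 1.** Let $\Lambda=1+p+A(0)$. There is a constant $C$, depending only on $N$, such that for all $p,r,g>0$ every solution satisfies $A(\tau)\le C\Lambda$ and
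$$R(\tau)\le e^{1-\tau/T_*},\qquad T\le T_*:=C\Lambda^{2N-4}\,\frac{\Lambda^2+g^2}{g}. \tag{6}$$

*Proof.* The energy $E=A^2/2p+\langle c,Hc\rangle$ changes at the rate
$$\dot E=2gu_N|c_N|^2+g\operatorname{Re}\bar c_{N-1}c_N.$$
On a finite interval starting at $0$, let $L=\max(L_0,\sup A)$ and apply Lemma 1 to $z=c$. Since $2g\|c_N\|^2\le1$, we have $\Theta^2\le3/g$. Therefore $E(\tau)-E(0)\le CL$ throughout the interval.

Also $|\langle c,Hc\rangle|\le L+1$. It follows that $L^2\le L_0^2+A(0)^2+CpL$, so $L\le C\Lambda$ on every interval.

Now apply the first bound in (4) from an arbitrary time $\tau$ onwards, where $\Theta^2\le3R(\tau)/g$. This gives $I(\tau):=\int_\tau^\infty R\le T_*R(\tau)$. Since $\dot I=-R$, we obtain $I\le T_*e^{-\tau/T_*}$. Monotonicity of $R$ gives $R(\tau)\le I(\tau-T_*)/T_*$ for $\tau\geq T_*$, which proves (6). ∎

## 4. The Quasistationary Decay Mode at Arbitrary Frequency

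### 4.1 The Reduced Equations

Define
$$k(U)=\frac{g}{2(2U)^{2N-4}(U^2+g^2)},\qquad \kappa=k(p).$$
The reduced equations are
$$\dot\rho=-k(U)\rho,\qquad \ddot U+r^2U=pr^2\rho,\qquad (\rho,U,\dot U)(0)=(1,p,0). \tag{7}$$
If $N\ge3$ and $U$ reaches zero, we set $\rho=0$ from then on. In the variables $s=\kappa\tau$ and $x=U/p$, only the parameters $\varpi=r/\kappa$ and $\sigma=g/p$ remain:
$$\rho'=-\hat k(x)\rho,\qquad x''=\varpi^2(\rho-x),\qquad \hat k(x)=\frac{1+\sigma^2}{x^{2N-4}(x^2+\sigma^2)}.$$

Call an interval $[0,s_*]$ with $s_*\le1/\delta$ *$\delta$-admissible* in either of two cases:

- (A) $x\ge\delta$ throughout the interval;
- (B) $N=2$ and $\sigma\ge\delta$.

**Lemma 2.** One has $|x|\le1$ and $\rho\le e^{-s}$. On a $\delta$-admissible interval, $\hat k$, $|x'|$ and $\varpi|x-\rho|$ are bounded by a constant $C(N,\delta)$. For each $\varepsilon\in(0,\frac12)$ there is $\delta(N,\varepsilon)>0$ such that some $\delta$-admissible interval ends with $\rho\le\varepsilon$.

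*Proof.* The variable $\zeta=x-\rho+ix'/\varpi$ equals
$$\zeta(s)=-\int_0^se^{-i\varpi(s-s')}\rho'(s')\,ds'.$$
Thus $|\zeta|\le1-\rho$. This implies $|x|\le1$, $|x'|\le\varpi$ and $\hat k\ge1$.

On an admissible interval $\hat k$ and $d\hat k/dx$ are bounded, so $|\rho''|\le C(1+|x'|)$. Integration by parts gives $\varpi|\zeta|\le C+C\int_0^s\varpi|\zeta|$, and Gronwall's inequality bounds $\varpi|\zeta|$.

Put $s_1=\ln(1/\varepsilon)$ and $\delta_0=\min(\varepsilon/2,1/s_1)$. If $x\ge\delta_0$ up to $s_1$, take $[0,s_1]$. Otherwise, at the first time with $x=\delta_0$ we have $\rho\le\varepsilon/2+C(N,\delta_0)/\varpi$. This settles all $\varpi$ above some $\varpi_0(N,\varepsilon)$.

For $\varpi\le\varpi_0$, choose $\delta\le\delta_0$ with $1/\delta-1\ge2\varpi_0s_1$. If $[0,s_1]$ is not $\delta$-admissible, stop when $x$ first equals $\delta$. Until then $\hat k\ge1/(2x^2)$ and $|x'|\le\varpi_0$. Hence $-\ln\rho\ge(1/\delta-1)/2\varpi_0\ge s_1$. ∎

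The last estimate also shows that $\rho\to0$ when $U\to0$ for $N\ge3$.

### 4.2 Validity of the Reduced Equations

Let $v_n=u_n-U\delta_{n1}$ and $m=\sum_{n\ge2}|c_n|^2$. We measure the distance from (7) by
$$d^2=p^{-2}\sum_n\left(v_n^2+\dot v_n^2/r^2\right)+m+(R-\rho)^2+p^{-2}.$$
The relaxed polaron has $d(0)=1/p$.

**Theorem 2.** As $d(0)\to0$, which includes $p\to\infty$,
$$\sup_{\tau\ge0}|R-\rho|\to0,\qquad \kappa T-\int_0^\infty\rho\,ds\to0,$$
uniformly in $r>0$ and $g>0$. On every $\delta$-admissible interval, $d\le C(N,\delta)\,d(0)$ once $d(0)$ is small enough.

*Proof.* We prove the last assertion first. Assume $d\le\theta$, where the small constant $\theta(N,\delta)$ will be fixed below. Constants $C$ may depend on $N,\delta,\theta$. We use $pd\ge1$, $\kappa\le1/p$, $k\leq C\kappa$ and $|\dot U|\le C\kappa p$.

*The tail of the polaron.* Put $\beta_n=(2U)^{1-n}$ for $n<N$, and
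$$\beta_N=\frac{\beta_{N-1}}{2(U-ig)},\qquad \beta_{N+1}=0.$$
Then $2g|\beta_N|^2=k(U)$, $2g|\beta_N|\le1$ and $|\dot\beta_n|\le C\kappa|\beta_n|$. The remainders $\xi_n=c_n-\beta_nc_1$ have $\xi_1=0$ and $|\xi|\le Cd$. On the sites $2,\dots,N$ they solve (3) with $a_n=v_n$ and
$$h_n=\beta_n\left[(v_1-v_n)c_1+\tfrac12c_2\right]-\left(i\dot\beta_n+\tfrac12\beta_{n+1}\right)c_1,\qquad |h_n|\le C|\beta_n|\,pd. \tag{8}$$

*The relative energy.* Define
$$\mathcal E=\frac1{2p}\sum_n\left(v_n^2+\dot v_n^2/r^2\right)+\langle c,(H+U)c\rangle+\rho v_1.$$
From (1) and (7),
$$\dot{\mathcal E}=v_1\dot\rho+\dot Um-2g\operatorname{Re}\bar c_NW,\qquad W=Uc_N+i\dot c_N.$$
Write $c_N=f+\xi_N$ with $f=\beta_Nc_1$. Then
$$W=(U-v_N-ig)\xi_N-\tfrac12\xi_{N-1}-v_Nf,\qquad Uf+i\dot f=-v_1f+b,$$
where $b=i\dot\beta_Nc_1-\frac12\beta_Nc_2$ satisfies $|b|\le C|\beta_N|d$.

Use the first formula in $\operatorname{Re}\bar\xi_NW$. In the other term use
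$$\operatorname{Re}\bar fW=\frac{d}{d\tau}\operatorname{Re}(i\bar fc_N)+\operatorname{Re}\overline{(Uf+i\dot f)}\,c_N.$$
For $\tilde{\mathcal E}=\mathcal E+2g\operatorname{Re}(i\bar fc_N)$ this gives the exact identity
$$\begin{aligned}\dot{\tilde{\mathcal E}}={}&-2g(U-v_N)|\xi_N|^2+g\operatorname{Re}\bar\xi_{N-1}\xi_N+kv_1(|c_1|^2-\rho)+\dot Um\\&+2g(v_1+v_N)\operatorname{Re}\bar f\xi_N-2g\operatorname{Re}\bar bc_N.\end{aligned} \tag{9}$$
The frequency $r$ has dropped out. We also have
$$\dot R-\dot\rho=-k(|c_1|^2-\rho)-4g\operatorname{Re}\bar f\xi_N-2g|\xi_N|^2. \tag{10}$$

*Case (A).* Take $\theta\le\delta/4$. Since $|c_1|^2-\rho=R-\rho-m$,
$$\tilde{\mathcal E}\ge\frac1{4p}\sum_n\left(v_n^2+\dot v_n^2/r^2\right)-p(R-\rho)^2+\frac\delta2pm-3\sqrt m.$$
Therefore, for a sufficiently large constant $C_1$, the functional
$$F=\tilde{\mathcal E}+2p(R-\rho)^2+C_1/p$$
satisfies $C^{-1}pd^2\le F\le Cpd^2$. Apply Young's inequality to the terms linear in $\xi_N$ in (9) and (10), using $g|\beta_N|^2\le C\kappa$. For small $\theta$ we obtain
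$$\dot F\le-\delta gp|\xi_N|^2+g\operatorname{Re}\bar\xi_{N-1}\xi_N+C\kappa pd^2. \tag{11}$$

The middle term vanishes for $N=2$. For $N\ge3$, apply Lemma 1 on the sites $2,\dots,N$ with $L=\theta p$. Its weights satisfy $w_n|\beta_n|\le(2/\theta)^{N-n}|\beta_N|$. By (8),
$$g\left|\int_0^\tau\operatorname{Re}\bar\xi_{N-1}\xi_N\right|\le C_N\theta gp\|\xi_N\|^2+C\kappa p\int_0^\tau d^2+C\left(d(0)^2+d(\tau)^2\right),$$
where $C_N$ depends only on $N$. Fix $\theta$ with $C_N\theta\le\delta$. For large $p$, integration of (11) gives
$$d(\tau)^2\le Cd(0)^2+C\kappa\int_0^\tau d^2. \tag{12}$$

*Case (B).* Here $U$ may change sign, but $|U|\le p$. Add $8p|\xi_2|^2$ to $F$. This term is at least $4pm-C/p$, which restores $F\asymp pd^2$. By (3) and (8), its derivative is at most
$$-8gp|\xi_2|^2+8p|h_2|^2/g\le-8gp|\xi_2|^2+C\kappa pd^2.$$
This outweighs the first term of (9), so (11) and (12) hold again.

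*Conclusion.* Gronwall's inequality and $\kappa\tau\le1/\delta$ give $d\le Cd(0)$. For small $d(0)$ this improves the assumption $d\le\theta$, which therefore holds on the whole interval.

Choose the interval as in Lemma 2. After its end, $R$ and $\rho$ stay below $\varepsilon+Cd(0)$ by monotonicity. This proves uniform convergence. The lifetimes converge because $\rho\le e^{-s}$ and, by Theorem 1, $R\le e^{1-cs}$ with $c=c(N)>0$. ∎

### 4.3 The DST and Adiabatic Limits

If $r/\kappa\to0$, then $|x'|\le\varpi$ forces $x\to1$ on bounded intervals of $s$. Hence
$$R\simeq e^{-\kappa\tau},\qquad T\sim\frac{2(2p)^{2N-4}}g\,(p^2+g^2). \tag{13}$$
If $r/\kappa\to\infty$, Lemma 2 gives $x-\rho\to0$ on admissible intervals. Then $R$ follows the solution of $\dot\rho=-k(p\rho)\rho$, and
$$T\sim\int_0^1\frac{d\rho}{k(p\rho)}=\frac{2(2p)^{2N-4}}g\left(\frac{p^2}{2N-1}+\frac{g^2}{2N-3}\right). \tag{14}$$
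For $N=2$ these are the two laws (2). The power of $p$ in (14) agrees with the drift rate in [4].

The DST law thus holds for the relaxed polaron whenever $r\gg\kappa$. This includes $r\approx1$ and the part $\kappa\ll r\ll1$ of the adiabatic regime. Across the crossover the lifetime changes by the factor $2N-1$ if $g\ll p$. Equations (13) and (14) also show that the order of (6) is optimal.

## 5. The Time Evolution with Excited Vibrations

### 5.1 Variables and Results

We now take $N=2$ and $c(0)=(1,0)$, fix $g,r>0$, and let $p\to\infty$. Set
$$P=pR,\quad \Delta=u_1-u_2,\quad y=\frac{c_2}{c_1},\quad \nu=\frac{|y|^2}{1+|y|^2},\quad \zeta=\Delta-P+\frac{i\dot\Delta}r.$$
Equations (1) become
$$\dot y=-(i\Delta+g)y+\tfrac i2(1-y^2),\qquad \dot P=-2gP\nu,\qquad \ddot\Delta+r^2\Delta=r^2P(1-2\nu). \tag{15}$$
Direct differentiation gives $\dot\zeta=-ir\zeta+2(g-ir)P\nu$ and the energy balance
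$$\dot D=4gQ,\qquad D=P^2-|\zeta|^2-4Q,\qquad Q=P\,\frac{\Delta|y|^2-\operatorname{Re}y}{1+|y|^2}. \tag{16}$$
The sum $u_1+u_2$ affects only a common phase, so we may set it and its velocity to zero when applying Theorem 1.

The relative amplitude $e=|\zeta(0)|/p$ is $0$ for the relaxed polaron. It is $1$ for the bare exciton and for the polarons $(\pm)$.

**Theorem 3.** The following laws hold up to an error that tends to zero uniformly in $\tau\ge0$.

(a) For fixed $0\le e<1$,
$$R\simeq\left(1-\frac{g\tau}{(1-e^2)^{3/2}p^2}\right)_+^{1/2},\qquad T\sim(1-e^2)^{3/2}\,\frac{2p^2}{3g}. \tag{17}$$

(b) For $e=1$,
$$R\simeq\left(1-\frac{g\tau}{3rp\ln p}\right)_+,\qquad T\sim\frac{3r}{2g}\,p\ln p. \tag{18}$$

### 5.2 Moderate Amplitude: Proof of (a)

Fix a small $\delta>0$. As long as $P-|\zeta|\ge\delta p$ and $|y|\le2/\delta p$, we have $\Delta\ge\delta p$ and $\dot\Delta,\ddot\Delta=O(p)$. Put
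$$y_1=\frac1{2(\Delta-ig)},\qquad y_2=\frac{i\dot y_1}{\Delta-ig}=O(p^{-2}).$$
The difference $y-y_1-y_2$ solves the linear equation with coefficient $-(i\Delta+g)$ and source $-\dot y_2-\frac i2y^2=O(p^{-2})$. Hence
$$|y-y_1|\le e^{-g\tau}/2\delta p+O(p^{-2}),$$
which preserves the assumed bound on $y$.

Up to relative errors $O(p^{-1}+e^{-g\tau})$, we therefore have $\dot P=-gP/2\Delta^2$ and $\dot D=-gP/\Delta$. Over one period, $\Delta$ differs by $O(1/p)$ from a sinusoid with mean $P$ and amplitude $|\zeta|$. The averages over this sinusoid are
$$\langle\Delta^{-1}\rangle=(P^2-|\zeta|^2)^{-1/2},\qquad \langle\Delta^{-2}\rangle=P(P^2-|\zeta|^2)^{-3/2}. \tag{19}$$
Moreover $D=P^2-|\zeta|^2+O(1)$. Summing over periods shows that $P/p$ and $D/p^2$, as functions of $\tau/p^2$, satisfy up to $o(1)$ the integral form of
$$\dot P=-\frac{gP^2}{2D^{3/2}},\qquad \dot D=-\frac{gP}{D^{1/2}}.$$
The solution is $D=(1-e^2)P^2$, with $P/p$ given by (17). Gronwall's inequality gives convergence while $(1-e)P\geq2\delta p$. Since $\delta$ is arbitrary, monotonicity and Theorem 1 complete the proof. ∎

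The conservation of $e$ parallels the adiabatic invariance of the eccentricity of a Kepler orbit around a star that slowly loses mass [9].

### 5.3 The Bare Exciton: Proof of (b)

For $e=1$ the two levels nearly touch once per period. Population transferred at these moments widens the smallest gap, while the quasistationary decay narrows it. We show that the two effects pin the gap at a definite value.

Write $\ell=\ln p$ and
$$X=\frac{D}{(2rP^2)^{2/3}},\qquad X(0)=0.$$
Implicit constants depend on $g$, $r$ and, in (IV), on a small fixed $\varepsilon$.

#### (I) A priori bounds

Suppose that $P\ge p^{1/2}/2$, $|X|\le2\ell$ and $|y|\le\ell P^{-1/3}$. By (16), $|\zeta|=P(1+o(1))$, and $\arg\zeta$ rotates at the rate $-r+O(|y|^2)$. Each period thus splits into boundedly many pieces on which $|\dot\Delta|\gtrsim P$ or $|\ddot\Delta|\gtrsim P$.

Van der Corput's lemma [10] states that for $j=2,3$, the bound $|\phi^{(j)}|\ge\lambda$ on an interval implies
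$$\left|\int e^{i\phi}\psi\right|\lesssim\lambda^{-1/j}\left(\sup|\psi|+\int|\psi'|\right).$$
Apply it piece by piece in Duhamel's formula for (15), and sum using the factor $e^{-g(\tau-\tau')}$. The $y^2$ term contributes $O(\ell^2P^{-2/3})$. We obtain
$$|y|\lesssim P^{-1/3},$$
so the assumption on $y$ persists. Equation (16) now gives $\Delta\ge P-|\zeta|\geq-C\ell P^{1/3}$ and $-o(1)\le\dot X\le C$.

Let $t_0,t_1,\dots$ be the successive minima of $\Delta$. Their spacing is $2\pi/r+O(P^{-2/3})$. An index $j$ denotes the value at $t_j$. Within a period $P$ changes by a factor $1+O(P^{-2/3})$, so we often omit its index. Since $\dot\Delta(t_j)=0$, (16) gives for the gap
$$G_j:=\Delta(t_j)=\lambda_j^{1/3}X_j+O(\ell^2P^{-1/3}),\qquad \lambda_j=r^2P_j/2. \tag{20}$$
We have $-o(1)\le X_0\le C$. We stop at the first index with $X_j\notin[-1,\ell]$, or $P_j<p^{1/2}$, or $j>p\ell^2$. The suppositions above hold up to that time.

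#### (II) Between two minima

Let $m_j=(t_j+t_{j+1})/2$. On $[m_{j-1},m_j]$ put $t=\tau-t_j$ and
$$\Delta_0=P_j-(P_j-G_j)\cos rt.$$
On $(t_j,t_{j+1})$ define $q$ by
$$\dot q=-(i\Delta_0+g)q+\tfrac i2,\qquad q(m_j)=0.$$
In the integral for $q$, integrate by parts where $\Delta_0\ge P^{1/3}$. The remaining range has length $O(P^{-1/3})$. This gives
$$|q|\lesssim\frac1{|\Delta_0|+P^{1/3}}\lesssim\frac1{P^{1/3}+Pt^2}.$$
Consequently, over one period,
$$\int|q|^2\lesssim P^{-1},\qquad \int\left(|q|+|\Delta_0||q|^2\right)\lesssim P^{-2/3},\qquad \int|tq|\lesssim\ell/P. \tag{21}$$

Let $\xi=y-q$. Over $(t_j,t_{j+1})$ put $a=\sup|\xi|\lesssim P^{-1/3}$ and $I=\int|y|^2\lesssim P^{-1}+a^2$. The difference $\Delta-\Delta_0$ and its derivative vanish at the minima, so (15) gives $|\Delta-\Delta_0|\lesssim P|t|I$. In
$$\dot\xi=-(i\Delta+g)\xi-i(\Delta-\Delta_0)q-\tfrac i2y^2,$$
the source therefore has integral $O(\ell I)$. With $a_j=|\xi(t_j+0)|$ it follows that
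$$|\xi(\tau)|=\left(e^{-g(\tau-t_j)}+o(1)\right)a_j+O(\ell/P). \tag{22}$$

Now integrate $\dot D=4gQ$. Replacing $\Delta$ by $\Delta_0$ costs $O(P^2I^2)$, and the term with $\operatorname{Re}y$ is $O(P^{1/3}+Pa)$. The integral of $P\Delta_0|y|^2$ is at most $C(P^2a^2+P^{1/3})$ by (21).

For a lower bound on this integral, note that $\Delta_0\gtrsim P$ and $q=O(1/P)$ on the middle half of the period. By (22) that half contributes at least $cP^2a_j^2-C\ell^2$. The region $\Delta_0<0$ contributes at least $-CP^{1/3}$. In terms of $\alpha_j=P_j^{1/3}a_j=O(1)$, we conclude that
$$c\alpha_j^2-C\ell/P\le X_{j+1}-X_j\le C\alpha_j^2+C\ell/P, \tag{23}$$
$$0\le P_j-P_{j+1}\lesssim1+P^{1/3}\alpha_j^2. \tag{24}$$

Sharper formulas hold when $X_j\ge\frac12\ell^{1/2}$. Then $\Delta_0\asymp G_j+Pt^2$. A second integration by parts, with $|\dot\Delta_0|\lesssim P|t|$ and $|\ddot\Delta_0|\lesssim P$, gives
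$$q=\frac{1+O(X_j^{-3/2})}{2\Delta_0}+O(1/P).$$
Young's inequality then yields
$$|y|^2=\frac{1+O(\ell^{-1/4})}{4\Delta_0^2}+O\left(\ell^{1/4}(a^2+P^{-2})\right).$$
Insert these in (15) and (16), and integrate using (19). The result is
$$P_j-P_{j+1}=(1+o(1))\frac{\pi g}{2r^2X_j^{3/2}}+O(\ell^{1/4}P^{1/3}\alpha_j^2), \tag{25}$$
$$X_{j+1}-X_j=-(1+o(1))\frac{\pi g}{3r^2PX_j^{1/2}}+O(\ell^{1/4}\alpha_j^2). \tag{26}$$
In units of $\pi g/(r^2PX_j^{1/2})$, the change of $D$ contributes $-1$ to (26) and the change of $P$ contributes $+2/3$.

#### (III) Passage through a minimum

At $t_j$, $j\geq1$, the function $\xi$ jumps by $\frac i2\mathcal A_j$. Omitting the index on $P,G,X,\lambda$,
$$\mathcal A_j=\int_{-\pi/r}^{\pi/r}e^{gt+i\phi(t)}dt+O(1/P),\qquad \phi=Pt-\frac{P-G}r\sin rt.$$
Put $t=\lambda^{-1/3}z$ and move the contour to $\operatorname{Im}z=Z:=\max(1,X)^{1/2}$. On the vertical sides $\phi'\ge P$, so they contribute $O(1/P)$. On the horizontal side the integrand is at most
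$$C\exp\left[-XZ+Z^3/3-cZ(\operatorname{Re}z)^2\right].$$
For $|\operatorname{Re}z|\le\ell$, its exponent is $i(Xz+z^3/3)+O(\ell P^{-1/3})$ by (20).

We use the standard facts [11] that
$$\operatorname{Ai}(X)=\frac1{2\pi}\int_{\operatorname{Im}z=Z}e^{i(Xz+z^3/3)}dz,$$
and that on $[-1,\infty)$ this function is positive and decreasing, with
$$\operatorname{Ai}(X)\asymp(1+|X|)^{-1/4}e^{-\frac23X_+^{3/2}}. \tag{27}$$
Thus $\mathcal A_j=2\pi\lambda^{-1/3}\operatorname{Ai}(X_j)(1+o(1))+O(1/P)$. Combining this with (22) gives, for some fixed $\vartheta<1$,
$$\alpha_{j+1}\le\vartheta\alpha_j+C\operatorname{Ai}(X_{j+1})+C\ell P^{-2/3}, \tag{28}$$
$$\operatorname{Ai}(X_{j+1})\le C(\alpha_j+\alpha_{j+1})+C\ell P^{-2/3}. \tag{29}$$
These inequalities hold whatever the interference between successive passages.

#### (IV) Pinning of the gap

Fix a small $\varepsilon>0$ and put $x_\pm=[(\frac34\pm\varepsilon)\ell]^{2/3}$. Summing (23) over the run gives $\sum\alpha_j^2\lesssim p^{1/2}\ell^3$. The terms containing $\alpha_j$ in (24) and (25) therefore add up to $o(p)$. In particular, $P=p(1-o(1))$ during the first $p^{1-\varepsilon/2}$ periods.

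*Lower bound.* From (23) and (29),
$$X_{j+1}\ge X_j-o(1),\qquad X_{j+2}-X_j\ge c\operatorname{Ai}(X_{j+1})^2-C\ell/P.$$
Suppose a level $x$ satisfies $\operatorname{Ai}(x)^2\ge P^{-1+\varepsilon}$. While the sequence lies below $x$, it gains at least $cP^{-1+\varepsilon}$ every two steps. Once it has reached $x$, it cannot fall below $x-o(1)$.

By (27), this applies to $x=x_-$ while $P\ge\varepsilon p$, and to $x=\ell^{1/2}$ throughout the run. Hence $X_j\geq-o(1)$ always, and $x_-$ is reached within $O(\ell p^{1-\varepsilon})$ periods. Afterwards (25) holds to the end of the run, and $X_j\ge x_--o(1)$ as long as $P\ge\varepsilon p$.

*Upper bound.* Consider consecutive indices with $X_j>x_+$. The first such value is at most $x_++C$, and $\operatorname{Ai}(X_j)^2\le P_j^{-1-\varepsilon}$ for all of them. Squaring and summing (28) over these indices gives
$$\sum\alpha_j^2\lesssim1+\sum P_j^{-1-\varepsilon}.$$
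When (26) is summed, its negative term outweighs $\ell^{1/4}\sum P_j^{-1-\varepsilon}$. Therefore $X_j\le x_++O(\ell^{1/4})$ at all times, and $X_j$ never leaves $[-1,\ell]$.

*The decay law.* Insert these bounds in (25) and divide by the period $2\pi/r$. Apart from total errors $o(p)$, $P$ decreases at the rate
$$(1+O(\varepsilon))\frac{g}{3r\ell}$$
while $P\ge\varepsilon p$, and at least at such a rate afterwards. The run therefore ends with $P\sim p^{1/2}$, at the time $(1+O(\varepsilon))\,3rp\ell/g$.

From then on, apply Theorem 1 to $c/\sqrt R$, whose coupling is $P$. The remaining contribution to $T$ is $O(RP^2)=O(p^{1/2})$. Letting $\varepsilon\to0$ proves (18). ∎

## 6. Conclusions

The two decay laws of [3] are limits of the single system (7). This system governs the relaxed polaron at strong coupling for all frequencies and sink rates, on a chain of any fixed length. Up to a constant factor, no state with vibrational amplitude $O(p)$ lives longer.

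The numerical results of [3], obtained for $p\le3$, suggested that the initial vibration matters little at high frequency. Theorem 3 shows that this fails at any fixed frequency once the coupling is strong enough. Moderate excitation shortens the lifetime by the factor $(1-e^2)^{3/2}$. Sudden creation of the exciton changes its order from $p^2$ to $p\ln p$, and changes the square root law into a linear one.

Theorem 3 is restricted to the dimer with fixed $g$ and $r$, and our error bounds in (18) vanish only logarithmically. For $e>1$, and for strongly excited vibrations on longer chains, we have only the bound (6). All results concern classical vibrations.

## References

[1] J. C. Eilbeck, P. S. Lomdahl and A. C. Scott, Physica D **16**, 318 (1985); V. M. Kenkre and D. K. Campbell, Phys. Rev. B **34**, 4959 (1986).

[2] I. Barvík, B. Esser and H. Schanz, *Nonlinearity and trapping in excitation transfer: Dimers and trimers*, arXiv:chem-ph/9502010.

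[3] H. Schanz, I. Barvík and B. Esser, *Transfer and decay of an exciton coupled to vibrations in a dimer*, arXiv:cond-mat/9606103.

[4] J.-P. Eckmann and C. E. Wayne, *Breathers as metastable states for the discrete NLS equation*, arXiv:1710.10999; *Decay of Hamiltonian breathers under dissipation*, arXiv:1907.12632.

[5] N. Cuneo, J.-P. Eckmann and C. E. Wayne, arXiv:1702.06464; A. Dymov, L. Lokutsievskiy and A. Sarychev, arXiv:2406.19499.

[6] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202** (2009).

[7] D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, Phys. Rep. **123**, 1 (1985).

[8] K.-A. Suominen, Opt. Commun. **93**, 126 (1992); see also J. Lehto, Phys. Rev. A **88**, 043404 (2013).

[9] J. H. Jeans, Mon. Not. R. Astron. Soc. **85**, 2 (1924).

[10] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chapter VIII, §1.

[11] *NIST Digital Library of Mathematical Functions*, §§9.5, 9.7 and 9.9.
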